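\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toop}{\stackrel{\P}{\longrightarrow}}
\newcommand{\ucp}{\xrightarrow{\mbox{\tiny u.c.p.}}}
\newcommand{\skorcon}{\xrightarrow{\mathcal{L}_{M_1}-s}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On power variation of L\'evy semi-stationary processes:\\ a short proof of the first order limit theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

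\begin{abstract}
We give a short proof of the limit theorem of Basse-O'Connor, Heinrich and Podolskij for power variation of L\'evy semi-stationary processes. We regard the increments of the process as a single stochastic integral with values in an $L^q$ space. All three asymptotic regimes then follow from one tail estimate, which needs only the symmetry of the L\'evy measure and the compensation formula. The argument uses no decoupling inequalities, no stochastic Fubini theorem and none of the earlier limit theory for constant volatility. It also removes the moment assumptions on the volatility and the restriction to powers $p\geq 1$.
\end{abstract}

\section{Introduction and main results}\label{sec1}

Ambit fields were proposed by Barndorff-Nielsen and Schmiegel as models for turbulence and growth, see \cite{BS07}. Their purely temporal members are moving averages in which the noise is modulated by a random volatility. This paper concerns the \textit{L\'evy semi-stationary process}
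\begin{equation}\label{lss}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,\sigma_{s-}\,dL_s
\end{equation}
on a filtered probability space $(\Omega,\f,(\f_t)_{t\in\R},\P)$. The driver $L$ is a two-sided symmetric L\'evy process relative to $(\f_t)$, with $L_0=0$, L\'evy measure $\nu$ and no Gaussian part. The volatility $\sigma$ is adapted and c\`adl\`ag, and the deterministic functions $g,g_0$ vanish on $(-\infty,0)$. We take for granted that the integral \eqref{lss} exists for $t\geq0$. For $k\in\N$ and $p>0$, the $k$th order increments and the power variation of $X$ are
\[
\Delta_{i,k}^nX=\sum_{j=0}^k(-1)^j\binom kj X_{(i-j)/n},\qquad
V(p;k)^n_t=\sum_{i=k}^{[nt]}|\Delta_{i,k}^nX|^p .
\]

Power variation is well understood for semimartingales \cite{JP} and for the Brownian analogue of \eqref{lss} \cite{BCP}. In the pure jump case its behaviour depends on $p$, on $k$, on the shape of $g$ at $0$ and on the Blumenthal--Getoor index
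\[
\beta=\inf\Big\{r\geq0:\int_{-1}^1|x|^r\,\nu(dx)<\infty\Big\}.
\]
Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP} discovered three regimes when $\sigma\equiv1$. Basse-O'Connor, Heinrich and Podolskij \cite[Theorem~1.2]{BHP} extended them to random $\sigma$ and to functional convergence. The later papers \cite{BHP19} and \cite{BPP} treat more general functionals and random fields, both without a volatility factor.

The proof in \cite{BHP} builds on \cite{BLP} and on moment inequalities in Orlicz type norms, obtained by decoupling in \cite{KW}. It adds a blocking argument for the second regime, and a stochastic Fubini theorem and a differentiable modification of $X$ for the third. Our aim is to prove the whole theorem directly, without these tools. We begin with the assumptions of \cite{BHP}.

\medskip\noindent\textbf{Assumption (A):}
There are $\alpha>0$, $c_0\neq0$, $\theta\in(0,2]$ and $\delta>0$ with the following properties. As $t\downarrow0$, $g(t)\sim c_0t^\alpha$. The function $g$ belongs to $C^k((0,\infty))$, and $|g^{(k)}(t)|\leq Ct^{\alpha-k}$ on $(0,\delta)$. On $(\delta,\infty)$ the functions $|g'|$ and $|g^{(k)}|$ are decreasing and in $L^\theta$. Finally, $g-g_0$ is bounded and in $L^\theta(\R_+)$, and $\limsup_{t\to\infty}t^\theta\nu(x:|x|\geq t)<\infty$.

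\medskip
Put $H_s=g^{(k)}(-s)\sigma_s\1_{(-\infty,-\delta]}(s)$. In \cite{BHP} the remote past is controlled by one of two moment conditions.

\medskip\noindent\textbf{Assumption (B1):}
For some $0<\rho\leq1\wedge\theta$, with $\rho<1$ if $\theta=1$, and some $\beta'>\beta$ with $\beta'\geq p$, we have
$\E[(\int_\R|H_s|^\rho\vee|H_s|^{\beta'}\,ds)^{1\vee p/2}]<\infty$.

\medskip\noindent\textbf{Assumption (B2):}
$\E[\int_\R|H_s|^\beta\,ds]<\infty$. (This is used only when $L$ is $\beta$-stable.)

\medskip
We replace both by the following weaker condition, see Remark~\ref{remB}.

\medskip\noindent\textbf{Assumption (B):}
$\int_\R\int_\R(|xH_s|^2\wedge1)\,\nu(dx)\,ds<\infty$ almost surely.

\medskip
To describe the limits, set
\[
h_k(x)=\sum_{j=0}^k(-1)^j\binom kj(x-j)_+^\alpha .
\]
Let $(T_j)_{j\geq1}$ be stopping times that list the jump times of $(L_t)_{t\geq0}$ without repetition. Let $(U_j)_{j\geq1}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\f$ and defined on an extension of the probability space. We write $\skorcon$ for $\f$-stable convergence in law in $\mathbb D(\R_+;\R)$ with the Skorokhod $M_1$-topology, and $\ucp$ for convergence in probability uniformly on compact sets.

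\begin{theo}\label{main}
Assume (A), (B) and $\beta<2$, and let $p>0$. As $n\to\infty$ the following hold.
\begin{itemize}
\item[(i)] If $p>\beta$ and $\alpha<k-1/p$, then
\[
n^{\alpha p}V(p;k)^n_t\skorcon\Lambda_t:=|c_0|^p\sum_{j:\,T_j\in[0,t]}|\Delta L_{T_j}\sigma_{T_j-}|^p\,V_j,
\qquad V_j=\sum_{l=0}^\infty|h_k(l+U_j)|^p .
\]
\item[(ii)] If $L$ is symmetric $\beta$-stable with scale parameter $\gamma>0$, $p<\beta$ and $\alpha<k-1/\beta$, then
\[
n^{-1+p(\alpha+1/\beta)}V(p;k)^n_t\ucp m_p\int_0^t|\sigma_s|^p\,ds .
\]
Here $m_p=|c_0|^p\gamma^p(\int_\R|h_k(x)|^\beta\,dx)^{p/\beta}\,\E[|Z|^p]$, with $Z$ symmetric $\beta$-stable of scale $1$.
\item[(iii)] If $\alpha>k-1/(\beta\vee p)$, then $F_u=\int_{-\infty}^ug^{(k)}(u-s)\sigma_{s-}\,dL_s$ exists for every $u\geq0$. The process $F$ has a measurable version, which satisfies $\int_0^t|F_u|^p\,du<\infty$ almost surely for all $t$, and
\[
n^{-1+pk}V(p;k)^n_t\ucp\int_0^t|F_u|^p\,du .
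\]
\end{itemize}
\end{theo}

\begin{rem}\label{remB}
Theorem~1.2 of \cite{BHP} assumes (B1) and $p\geq1$ in (i), (B2) in (ii), and (B1), $p\geq1$ and $\theta>1$ in (iii). To see that it is contained in Theorem~\ref{main}, put $\psi(y)=\int(|xy|^2\wedge1)\,\nu(dx)$. For stable $L$, scaling gives $\psi(y)=C|y|^\beta$, so (B2) implies (B). Under (B1) we have $\nu(|x|>1\vee z)\leq Cz^{-\rho}$ for all $z>0$, because $\rho\leq\theta$. Hence, for $y\ne0$,
\[
\psi(y)\leq|y|^{\beta'\wedge2}\int_{-1}^1|x|^{\beta'\wedge2}\,\nu(dx)+\int_0^1\nu\big(|x|>1\vee(\sqrt z/|y|)\big)\,dz
\leq C\big(|y|^\rho\vee|y|^{\beta'}\big),
\]
and (B) follows.
\end{rem}

\begin{rem}\label{remneg}
If \eqref{lss} exists for all $t\in\R$, as in the set-up of \cite{BHP}, then (B) is automatic. Indeed, for $s<-k-\delta$ the mean value theorem and the monotonicity of $|g^{(k)}|$ give
\[
|H_s|\leq\Big|\sum_{j=0}^k(-1)^j\binom kj\{g(-j-s)-g_0(-s)\}\sigma_s\Big|,
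\]
and the integrands of $X_0,\dots,X_{-k}$ satisfy the integrability criterion recalled in Section~\ref{sec2}. The same argument applies after any shift of time. Part (iii) then also provides a measurable version of $F$ on the negative half-line, although these values do not enter the limit.
\end{rem}

The idea of the proof is to estimate all increments at once. The power variation is the $p$th power of the norm of one vector-valued stochastic integral, and we bound this integral through the norm of its integrand. With this bound, (iii) is an instance of dominated convergence, (i) reduces to finitely many jumps, and (ii) reduces to the law of large numbers for i.i.d.\ variables.

The ingredients of the bound are classical. Inequality \eqref{smooth} below expresses the uniform smoothness of $L^q$, see \cite{BCL}. Its use along a martingale goes back to von Bahr and Esseen \cite{vBE} and Pisier \cite{Pisier}, and moment bounds for Poisson integrals in such spaces can be found in \cite{BH,Dirksen}. The truncation of large jumps, and the resulting estimate for stable integrals, follow Gin\'e and Marcus \cite{GM}. In part (i) we keep from \cite{BLP} the removal of small jumps and the use of Tukey's observation \cite{Tukey} on fractional parts, and from \cite{BHP} the use of monotonicity for the $M_1$-topology. What is new here is the way these ingredients are combined.

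Section~\ref{sec2} establishes the bound, and Section~\ref{sec3} derives Theorem~\ref{main} from it.

\section{Preliminaries: A tail estimate for L\'evy integrals}\label{sec2}

Let $0<q<\infty$ and $B=L^q(\mu)$, where $\mu$ is the counting measure on a finite set or the Lebesgue measure on a bounded interval. Write
\[
\|y\|=\Big(\int|y|^q\,d\mu\Big)^{1/q},\qquad r=q\wedge2 .
\]
The space $B$ is complete and separable for the metric $\|y-z\|^{q\wedge1}$. For $B=\R$ we always take $q=2$.

There is a constant $c$, depending only on $q$, such that
\begin{equation}\label{smooth}
\tfrac12\big(\|y+z\|^r+\|y-z\|^r\big)\leq\|y\|^r+c\|z\|^r,\qquad y,z\in B .
\end{equation}
For $q\leq2$, integrate the pointwise inequality
$\frac12(|y+z|^q+|y-z|^q)\leq(y^2+z^2)^{q/2}\leq|y|^q+|z|^q$.
For $q>2$, consider the function $x\mapsto(\frac12|1+x|^q+\frac12|1-x|^q)^{2/q}$. It is continuous and even, smooth near $0$, and $O(x^2)$ at infinity, so it is at most $1+cx^2$ for some $c\geq1$. By homogeneity and the inequalities of Jensen and Minkowski,
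\[
\tfrac12\big(\|y+z\|^2+\|y-z\|^2\big)\leq\big(\tfrac12\|y+z\|^q+\tfrac12\|y-z\|^q\big)^{2/q}
\leq\|y^2+cz^2\|_{L^{q/2}}\leq\|y\|^2+c\|z\|^2 .
\]

We also use the compensation formula \cite[Theorem~II.1.8]{JS}. It states that
\[
\E\Big[\sum_{s:\,\Delta L_s\neq0}\varphi(s,\Delta L_s)\Big]=\E\Big[\int_{\R^2}\varphi(s,x)\,ds\,\nu(dx)\Big]
\]
for every predictable random function $\varphi$ that is non-negative or integrable for $\P\otimes ds\otimes\nu$.

Set $D_0=\emptyset$ and $D_m=\{(s,x):|s|\leq m,\ |x|>1/m\}$ for $m\geq1$. For a $B$-valued predictable process $f$ define
\[
I_m(f)=\sum_{s:\,(s,\Delta L_s)\in D_m}f_s\,\Delta L_s,\qquad
\Psi_m(f)=\int_{\R^2\setminus D_m}\big(\|xf_s\|^r\wedge1\big)\,ds\,\nu(dx).
\]
The sum $I_m(f)$ has finitely many terms, and $I_0(f)=0$.

\begin{lem}\label{key}
Suppose that $\Psi_0(f)<\infty$ almost surely. Then $I_m(f)$ converges in probability in $B$ to a limit $I(f)$, and for all $m\geq0$ and $\eps>0$,
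\begin{equation}\label{tail}
\P\big(\|I(f)-I_m(f)\|>\eps\big)\leq(c+2)\,\E\big[\Psi_m(f/\eps)\wedge1\big].
\end{equation}
\end{lem}

\begin{proof}
Fix $m<m'$ and let $D=D_{m'}\setminus D_m$. The process
\[
A_t=\int_D\1_{\{s\leq t\}}\big(\|xf_s\|^r\wedge1\big)\,ds\,\nu(dx)
\]
is adapted, continuous and non-decreasing. Thus $\int\1_{\{A_s\leq1\}}\,dA_s=A_\infty\wedge1$. Put
\[
J(s,x)=xf_s\,\1_{\{(s,x)\in D,\ A_s\leq1,\ \|xf_s\|\leq1\}},\qquad S_t=\sum_{s\leq t}J(s,\Delta L_s).
\]
We write $\|S_\infty\|^r$ as the sum of the jumps of $\|S\|^r$ and apply the compensation formula. This is allowed, since $\sup_t\|S_t\|$ is bounded by a power of the Poisson number of jumps in $D$. As $J$ is odd in $x$ and $\nu$ is symmetric, \eqref{smooth} gives
\begin{align*}
\E\big[\|S_\infty\|^r\big]&=\E\Big[\int_D\big(\|S_{s-}+J(s,x)\|^r-\|S_{s-}\|^r\big)\,ds\,\nu(dx)\Big]\\
&\leq c\,\E\Big[\int_D\|J(s,x)\|^r\,ds\,\nu(dx)\Big]\leq c\,\E[A_\infty\wedge1].
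\end{align*}
Now $I_{m'}(f)-I_m(f)=S_\infty$, unless $A_\infty>1$ or some jump in $D$ has $A_s\leq1$ and $\|f_s\Delta L_s\|>1$. Each of these two events has probability at most $\E[A_\infty\wedge1]$, the second by the compensation formula. We use Markov's inequality and $A_\infty\leq\Psi_m(f)$, and replace $f$ by $f/\eps$, to obtain
\[
\P\big(\|I_{m'}(f)-I_m(f)\|>\eps\big)\leq(c+2)\,\E\big[\Psi_m(f/\eps)\wedge1\big].
\]
The right-hand side tends to $0$ as $m\to\infty$, so $(I_m(f))$ is Cauchy in probability. Letting $m'\to\infty$ yields \eqref{tail}.
\end{proof}

The map $I$ is linear. For real $f$, the condition $\Psi_0(f)<\infty$ is the usual criterion for the existence of $\int f_s\,dL_s$, see \cite[Theorem~9.1.1]{KW}. It is the notion of integrability used in \cite{BHP}.

\begin{lem}\label{cons}
\begin{itemize}
\item[(a)] Let $f^n,f$ be $B$-valued and predictable, with $f^n_s\to f_s$ and $\|f^n_s\|\leq\phi_s$ for all $s$ and $\omega$. If $\int_{\R^2}(|x\phi_s|^r\wedge1)\,ds\,\nu(dx)<\infty$ almost surely, then $I(f^n)\toop I(f)$. When $r>\beta$, this condition holds for any $\phi$ whose paths are bounded and vanish outside a bounded interval.
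\item[(b)] If $f$ is real and $\Psi_0(f)<\infty$ almost surely, then $I(f)=\int_\R f_s\,dL_s$.
\item[(c)] If in addition $L$ is symmetric $\beta$-stable and $p<\beta$, then
\begin{equation}\label{stable}
\E\big[|I(f)|^p\big]\leq C\Big(\E\Big[\int_\R|f_s|^\beta\,ds\Big]\Big)^{p/\beta}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) By dominated convergence, $\Psi_0((f^n-f)/\eps)\to0$ almost surely. Apply \eqref{tail} with $m=0$. The last claim holds because $\int(|x|^r\wedge1)\,\nu(dx)<\infty$ for $r>\beta$.

(b) Since $L$ is symmetric with no Gaussian part, the L\'evy--It\^o decomposition gives $I(\xi\1_{(s,t]})=\xi(L_t-L_s)$ for bounded $\f_s$-measurable $\xi$. Both integrals are linear and obey dominated convergence. They therefore agree for bounded $f$ with bounded support, by the monotone class theorem, and in general by truncation.

(c) By scaling, $\Psi_0(f/\lambda)=C\lambda^{-\beta}\int|f_s|^\beta\,ds$. Hence \eqref{tail} gives
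$\P(|I(f)|>\lambda)\leq1\wedge(C\lambda^{-\beta}\,\E[\int|f_s|^\beta\,ds])$.
Integrate this against $p\lambda^{p-1}\,d\lambda$.
\end{proof}

Two facts are clear from the sums $I_m$. For integrands with values in a finite-dimensional space, $I$ acts coordinatewise. Also, $I(f)=I(f')$ almost surely on any event where the paths of $f$ and $f'$ coincide.

\section{Proofs}\label{sec3}

We fix $t>0$ and put $T=t+1$. In (ii) and (iii) it is enough to prove convergence in probability at the time $t$, because the processes are non-decreasing and the limits are continuous. Constants $C$ may depend on $t$, but not on $n$, $m$ or $\omega$. We may assume $g(0)=0$, since $L$ has no fixed jumps.

Split the volatility into a recent and a remote part,
\[
v_s=\sigma_{s-}\1_{[-\delta,T]}(s),\qquad w_s=\sigma_{s-}\1_{(-\infty,-\delta)}(s).
\]
The paths of $v$ are bounded. For $k\leq i\leq nT$ we have
\[
\Delta^n_{i,k}X=\int_\R g_{i,n}(s)(v_s+w_s)\,dL_s,\qquad
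g_{i,n}(s)=\sum_{j=0}^k(-1)^j\binom kj g\Big(\frac{i-j}n-s\Big).
\]
If $s<(i-k)/n$, the mean value theorem for finite differences gives
\begin{equation}\label{mvt}
n^kg_{i,n}(s)=g^{(k)}(\eta)\qquad\text{for some }\eta\in\Big[\frac{i-k}n-s,\ \frac in-s\Big].
\end{equation}

We first look at the kernel on the scale of the grid. Define
\[
a_n(x)=n^\alpha\sum_{j=0}^k(-1)^j\binom kj g\Big(\frac{x-j}n\Big)\1_{\{x\leq n(T+\delta)\}},\qquad
a=c_0h_k,\qquad b_m=a\1_{(0,m]}.
\]
These functions vanish on $(-\infty,0]$, and $g_{i,n}(s)=n^{-\alpha}a_n(i-ns)$ for $i\leq nT$ and $s\geq-\delta$. For a function $h$ write $N_q(h)=\sup_{x\in\R}\sum_{i\in\Z}|h(i+x)|^q$.

\begin{lem}\label{kernel}
We have $|a_n(x)|+|a(x)|\leq C(1+x)^{\alpha-k}$ for $x>0$. If $(k-\alpha)q>1$, then
\[
N_q(b_m)\leq N_q(a)<\infty,\qquad\lim_{m\to\infty}N_q(a-b_m)=0,\qquad\lim_{m\to\infty}\limsup_{n\to\infty}N_q(a_n-b_m)=0 .
\]
\end{lem}

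\begin{proof}
By (A), $a_n\to a$ locally uniformly, and on $(0,T+\delta]$ we have $|g(y)|\leq Cy^\alpha$ and $|g^{(k)}(y)|\leq Cy^{\alpha-k}$. The first of these bounds controls $a_n(x)$ for $x\leq k+1$. For $x>k+1$ the second bound and the mean value theorem give $|a_n(x)|\leq Cy^{\alpha-k}$ for some $y\in[x-k,x]$, and such a $y$ is comparable to $1+x$. The bound passes to the limit $a$. Finally,
\[
N_q(a_n-b_m)\leq m\sup_{[0,m]}|a_n-a|^q+C\sum_{l\geq m}(1+l)^{(\alpha-k)q},
\]
and $N_q(a-b_m)$ is bounded by the last term alone.
\end{proof}

Next we look at the kernel on the macroscopic scale. For $u\in(0,T)$ define
\[
G^n_s(u)=n^kg_{[nu],n}(s)\1_{\{[nu]\geq k\}},\qquad G_s(u)=g^{(k)}(u-s)\1_{\{u>s\}} .
\]
Both vanish for $u\leq s$, and \eqref{mvt} shows that $G^n_s(u)\to G_s(u)$ for all $s$ and $u$. The following lemma deals with the remote past in all three regimes.

\begin{lem}\label{past}
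In $L^p(0,T)$ we have $I(G^nw)\toop I(Gw)$. Consequently, with $R^n_i=\int g_{i,n}(s)w_s\,dL_s$, the sequence $n^{kp-1}\sum_{i=k}^{[nt]}|R^n_i|^p$ is tight.
\end{lem}

\begin{proof}
Take $B=L^q(0,T)$ with $q=p\vee2$, so that $r=2$. For $s<-\delta$, \eqref{mvt} and the monotonicity of $|g^{(k)}|$ give $|G^n_s(u)|\leq|g^{(k)}(-s)|$. Thus $G^n_sw_s\to G_sw_s$ in $B$. By (B), Lemma~\ref{cons}(a) applies with $\phi_s=T^{1/q}|g^{(k)}(-s)w_s|$. This gives convergence in $L^q(0,T)$, hence in $L^p(0,T)$. The sum in the second claim is at most $\int_0^T|I(G^nw)(u)|^p\,du$.
\end{proof}

In the proofs of (i) and (ii), vectors are indexed by $k\leq i\leq[nt]$ and $\|\cdot\|_p$ is the $\ell^p$ (quasi-)norm. Let $Y^n(h,\tau)$ be the vector with coordinates
\[
Y^n_i(h,\tau)=\int_\R h(i-ns)\,\tau_s\,dL_s .
\]
Then
\begin{equation}\label{dec}
n^\alpha\Delta^n_{i,k}X=Y^n_i(a_n,v)+n^\alpha R^n_i .
\end{equation}
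Call an array $\xi_{n,m}$ \textit{negligible} if $\lim_{m\to\infty}\limsup_{n\to\infty}\P(|\xi_{n,m}|>\eps)=0$ for all $\eps>0$. For random vectors $y^n,y^{n,m}$ and a tight sequence $z_n\geq0$ we have the implication
\begin{equation}\label{comp}
\|y^n-y^{n,m}\|_p\ \text{ and }\ \|y^{n,m}\|_p^p-z_n\ \text{ negligible}\quad\Longrightarrow\quad\|y^n\|_p^p-z_n\toop0 .
\end{equation}
Indeed, with $\kappa=1/(p\vee1)$ the triangle inequality for $\|\cdot\|_p^{p\kappa}$ gives
\[
\big|\,\|y^n\|_p^{p\kappa}-z_n^\kappa\big|\leq\|y^n-y^{n,m}\|_p^{p\kappa}+\big|\,\|y^{n,m}\|_p^p-z_n\big|^\kappa,
\]
and $x\mapsto x^{1/\kappa}$ is uniformly continuous on bounded sets.

\subsection{Proof of Theorem \ref{main} (i)}

The function $W(x)=\sum_{i\in\Z}|a(i+x)|^p$ has period $1$ and is continuous by Lemma~\ref{kernel}. Moreover $W(U_j)=|c_0|^pV_j$. Put $\lambda_j=|\Delta L_{T_j}\sigma_{T_j-}|^p$. Since $p>\beta$, we have $\sum_{T_j\leq t}\lambda_j<\infty$ almost surely. We first show that
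\begin{equation}\label{approx}
n^{\alpha p}V(p;k)^n_t-\Lambda^n_t\toop0,\qquad\text{where}\quad\Lambda^n_t=\sum_{j:\,T_j\leq t}\lambda_jW(-nT_j).
\end{equation}

We use Lemma~\ref{key} in $B=\ell^p$, where $r=p\wedge2>\beta$ and the constant does not depend on the dimension. The integrand $f^n(h)_s=(h(i-ns)v_s)_i$ of $Y^n(h,v)$ satisfies
\[
\|f^n(h)_s\|_p\leq N_p(h)^{1/p}|v_s| .
\]
Let $y^n=(n^\alpha\Delta^n_{i,k}X)_i$ and $y^{n,m}=I_m(f^n(b_m))$, for $m\geq T+\delta$. By \eqref{dec},
\[
y^n-y^{n,m}=n^\alpha R^n+I\big(f^n(a_n-b_m)\big)+(I-I_m)\big(f^n(b_m)\big).
\]
The norm of each term is negligible. For the first this follows from Lemma~\ref{past}, because $\alpha p<kp-1$. For the other two it follows from \eqref{tail}, Lemma~\ref{kernel}, dominated convergence and the bounds
\begin{align*}
\Psi_0\big(f^n(a_n-b_m)/\eps\big)&\leq\int_{\R^2}\Big(\eps^{-r}N_p(a_n-b_m)^{r/p}|xv_s|^r\wedge1\Big)\,ds\,\nu(dx),\\
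\Psi_m\big(f^n(b_m)/\eps\big)&\leq\eps^{-r}N_p(a)^{r/p}\int_\R|v_s|^r\,ds\int_{|x|\leq1/m}|x|^r\,\nu(dx).
\end{align*}

For fixed $m$, only finitely many jumps enter $y^{n,m}$, and almost surely none of them occurs at $0$ or $t$. A jump at time $s$ affects only the indices $i\in(ns,ns+m]$. For large $n$ these windows are pairwise disjoint. They lie inside $[k,nt]$ if $0<s<t$, and outside it otherwise. Hence, almost surely for large $n$,
\[
\|y^{n,m}\|_p^p=\sum_{j:\,T_j\leq t,\ |\Delta L_{T_j}|>1/m}\lambda_j\sum_{i\in\Z}|b_m(i-nT_j)|^p .
\]
This differs from $\Lambda^n_t$ by at most
\[
N_p(a-b_m)\sum_{j:\,T_j\leq t}\lambda_j+N_p(a)\sum_{j:\,T_j\leq t,\ |\Delta L_{T_j}|\leq1/m}\lambda_j,
\]
which does not depend on $n$ and tends to $0$ almost surely as $m\to\infty$. As $\Lambda^n_t\leq N_p(a)\sum_{T_j\leq t}\lambda_j$, \eqref{comp} yields \eqref{approx}.

We now find the limit of $\Lambda^n$. The $\f$-conditional law of $\Lambda$ does not depend on how the jumps are listed. We may therefore take the $T_j$ to be the arrival times of the independent Poisson processes that count the jumps with $|x|\in(2^l,2^{l+1}]$, $l\in\Z$, omitting those of rate zero. (If $\nu=0$ there is nothing to prove.) Then $(T_1,\dots,T_d)$ has a density for every $d$. For bounded $\f$-measurable $\xi$ and $z\in\Z^d\setminus\{0\}$, the Riemann--Lebesgue lemma gives
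\[
\E\big[\xi\exp\big(-2\pi\mathrm{i}\,n(z_1T_1+\dots+z_dT_d)\big)\big]\to0 .
\]
Trigonometric polynomials are dense in the continuous functions on the torus, so $(-nT_j\bmod1)_{j\leq d}$ converges $\f$-stably to $(U_j)_{j\leq d}$. The terms with $j>d$ contribute at most $N_p(a)\sum_{j>d,\,T_j\leq t}\lambda_j$ to $\Lambda^n_t$ and to $\Lambda_t$, and this tends to $0$ almost surely as $d\to\infty$. Hence the finite-dimensional distributions of $\Lambda^n$ converge $\f$-stably to those of $\Lambda$. Since \eqref{approx} holds for every $t$, the same is true of $n^{\alpha p}V(p;k)^n$.

Finally, if non-decreasing c\`adl\`ag functions converge to such a function at every point of $\Q_+$, then they converge in the $M_1$-topology \cite[Corollary~12.5.1 and Section~12.9]{Whitt}. Thus a non-decreasing path depends continuously on its restriction to $\Q_+$. For every $\f$-measurable $\xi$ we have shown that $(\xi,(n^{\alpha p}V(p;k)^n_s)_{s\in\Q_+})$ converges in law to $(\xi,(\Lambda_s)_{s\in\Q_+})$ in the product topology. The continuous mapping theorem completes the proof.\qed

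\subsection{Proof of Theorem \ref{main} (ii)}

Replacing $v$ by $v\1_{\{|v|\leq K\}}$ changes nothing on the event $\{\sup_s|v_s|\leq K\}$, whose probability tends to $1$ as $K\to\infty$. So we may assume that $v$ is bounded by a constant. Choose bounded predictable step processes $v^m$, supported in $[-\delta,T]$ and each with a finite deterministic partition, such that $\E[\int|v_s-v^m_s|^2\,ds]\to0$. This is possible because such processes generate the predictable $\sigma$-algebra.

For bounded $h$ and bounded predictable $\tau$ supported in $[-\delta,T]$, \eqref{stable} and H\"older's inequality give
\begin{align}
\E\big[\|n^{1/\beta-1/p}Y^n(h,\tau)\|_p^p\big]
&\leq\frac Cn\sum_{i=k}^{[nt]}\Big(n\,\E\Big[\int_\R|h(i-ns)\tau_s|^\beta\,ds\Big]\Big)^{p/\beta}\nonumber\\
&\leq C\Big(N_\beta(h)\,\E\Big[\int_\R|\tau_s|^\beta\,ds\Big]\Big)^{p/\beta}.\label{bilinear}
\end{align}
Let $y^n=(n^{\alpha+1/\beta-1/p}\Delta^n_{i,k}X)_i$ and $y^{n,m}=n^{1/\beta-1/p}Y^n(b_m,v^m)$. Then $\|y^n\|_p^p$ is the statistic in (ii), and by \eqref{dec},
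\[
y^n-y^{n,m}=n^{1/\beta-1/p}\big(n^\alpha R^n+Y^n(a_n-b_m,v)+Y^n(b_m,v-v^m)\big).
\]
The norm of this vector is negligible. For the first term use Lemma~\ref{past} and $\alpha+1/\beta<k$. For the other two use \eqref{bilinear} and Lemma~\ref{kernel} with $q=\beta$.

Fix $m$ and put $\zeta^n_i=n^{1/\beta}\int b_m(i-ns)\,dL_s$. This variable depends only on the increments of $L$ in $[(i-m)/n,i/n]$. It is symmetric $\beta$-stable with scale $\gamma(\int|b_m|^\beta)^{1/\beta}$, whatever $n$ and $i$ are. Along each residue class modulo $m$ the $\zeta^n_i$ are therefore i.i.d., and the law of large numbers gives, for $s_1<s_2$,
\begin{equation}\label{lln}
\frac1n\sum_{ns_1<i\leq ns_2}|\zeta^n_i|^p\toop(s_2-s_1)\mu_m,\qquad
\mu_m=\gamma^p\Big(\int_\R|b_m(x)|^\beta\,dx\Big)^{p/\beta}\E[|Z|^p].
\end{equation}
We have $n^{1/\beta}Y^n_i(b_m,v^m)=v^m_{i/n}\zeta^n_i$ unless $[(i-m)/n,i/n]$ contains a partition point of $v^m$. The number of exceptional indices is bounded in $n$. By \eqref{stable}, so are the $p$th moments of both sides. These indices thus contribute $O(1/n)$ in mean, and \eqref{lln}, applied on each step of $v^m$, yields
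\[
\|y^{n,m}\|_p^p\toop\mu_m\int_0^t|v^m_s|^p\,ds\qquad\text{as }n\to\infty .
\]
As $m\to\infty$, the right-hand side tends in probability to $m_p\int_0^t|v_s|^p\,ds=m_p\int_0^t|\sigma_s|^p\,ds$. Now apply \eqref{comp}.\qed

\subsection{Proof of Theorem \ref{main} (iii)}

Choose $q>\beta\vee p$ with $(k-\alpha)q<1$, and take $B=L^q(0,T)$. Then $r=q\wedge2>\beta$. For $-\delta\leq s<u<T$, Lemma~\ref{kernel} gives
\begin{equation}\label{dom}
|G^n_s(u)|\leq C\Big(\frac{[nu]+1}n-s\Big)^{\alpha-k}\leq C\big(1+(u-s)^{\alpha-k}\big).
\end{equation}
The function $y\mapsto1+y^{\alpha-k}$ lies in $L^q(0,T+\delta)$. Hence $G^n_s\to G_s$ in $B$ and $\|G^n_s\|\leq C$ for all $s\in[-\delta,T]$. Lemma~\ref{cons}(a) with $\phi=C|v|$ shows that $I(G^nv)\toop I(Gv)$ in $B$. Together with Lemma~\ref{past} this gives
\[
Q^n:=I(G^nv)+I(G^nw)\toop Q:=I(Gv)+I(Gw)\qquad\text{in }L^p(0,T).
\]
But $Q^n$ is the step function $u\mapsto n^k\Delta^n_{[nu],k}X\,\1_{\{[nu]\geq k\}}$. Therefore
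\[
n^{-1+pk}V(p;k)^n_t=\int_0^{([nt]+1)/n}|Q^n(u)|^p\,du\toop\int_0^t|Q(u)|^p\,du .
\]

It remains to identify $Q$ with $F$. For each $u\geq0$ the real integrand $f^u_s=g^{(k)}(u-s)\sigma_{s-}\1_{\{s<u\}}$ satisfies $\Psi_0(f^u)<\infty$ almost surely. On $(-\infty,-\delta)$ this follows from (B) and the monotonicity of $|g^{(k)}|$. On $[-\delta,u)$ it follows from $\int(|xy|^2\wedge1)\,\nu(dx)\leq C(1+|y|^r)$ and $g^{(k)}\in L^r(0,u+\delta)$. So $F_u$ exists and is the limit in probability of the finite sums $F^m_u=I_m(f^u)$, which are jointly measurable in $(u,\omega)$.

A measurable version is obtained by a standard device, cf.\ \cite{SY}. Let $m_l(u)$ be the first $m$ for which
\[
\E\big[|F^m_u-F_u|\wedge1\big]=\lim_{m'\to\infty}\E\big[|F^m_u-F^{m'}_u|\wedge1\big]\leq2^{-l}.
\]
This is a Borel function of $u$, and $F_u^{m_l(u)}\to F_u$ almost surely for each $u$. Taking the limit where it exists, and $0$ elsewhere, gives a measurable version of $F$.

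For any measurable version, $F^m\to F$ in $du\otimes\P$-measure on $(0,T)\times\Omega$. On the other hand, $F^m=I_m(Gv)+I_m(Gw)\toop Q$ in $L^p(0,T)$ by Lemma~\ref{key}. Hence, almost surely, $F=Q$ almost everywhere on $(0,T)$. In particular $F\in L^p(0,T)$ almost surely, and the proof is complete.\qed

\end{document}
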